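\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\den}{\operatorname{den}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\wt}[1]{\langle #1\rangle}

\title{Counting polynomial differences at prime arguments in the Furstenberg--S\'ark\"ozy theorem}
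\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Power savings were recently obtained for sets lacking intersective polynomial differences. We prove a counting form of these theorems in which the argument of the polynomial runs over the primes. Let $h\in\Z[x]$ be intersective of degree $k\ge2$. There are integers $a\ge1$ and $b\ge0$ such that, for large $X$, every $A\subseteq\{1,\dots,X\}$ of density $\alpha\ge X^{-c/k^3}$ contains
\[
\gg_h\alpha^{\kappa}\,X^{1+1/k}/\log X
\]
pairs $x,\ x+h(ap+b)$ with $p$ prime. Here $c>0$ is absolute, $\kappa\ll k^2$ in general, and $\kappa$ is an absolute constant when $h$ has no repeated root. One may take $a=1$ and $b=0$ whenever the local conditions permit it. The proof uses only classical information about the zeros of Dirichlet $L$-functions.
\end{abstract}

\tableofcontents

\section{Introduction}

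Given $F\subseteq\Z$ and $X\in\N$, let $D(F,X)$ be the size of the largest subset of $\{1,\dots,X\}$ in which no two distinct elements differ by an element of $F$. Furstenberg \cite{Fur} and S\'ark\"ozy \cite{Sar} showed that $D(F,X)=o(X)$ when $F$ is the set of squares. After improvements by Pintz--Steiger--Szemer\'edi \cite{PSS} and Bloom--Maynard \cite{BM}, Green and Sawhney \cite{GS} reached
\[
D(\{n^2:n\in\N\},X)\ll X\exp\bigl(-c\sqrt{\log X}\bigr).
\]

A polynomial $h\in\Z[x]$ is \emph{intersective} if it has a root to every modulus. By Kamae and Mend\`es France \cite{KM}, these are exactly the nonconstant polynomials with $D(h(\N),X)=o(X)$. Quantitative bounds were given by Lucier \cite{Luc}, Rice \cite{Ric19} and Arala \cite{Ara}, and then by Adajar et al.\ \cite{Ada}, who proved that
\begin{equation}\label{old}
D(h(\N),X)\ll_{h,\mu}X\exp\bigl(-c_{h,\mu}(\log X)^\mu\bigr)\qquad(0<\mu<1/2).
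\end{equation}

One may also require the argument of $h$ to lie in the set $\PP$ of primes. Then $h$ must have a root coprime to $q$ modulo every $q$, in which case it is called \emph{$\PP$-intersective}. Rice \cite{Ric13} and Doyle--Rice \cite{DR} bounded $D(h(\PP),X)$ for all such $h$, and Green \cite{Gre} obtained a power saving for $h(x)=x-1$. For nonlinear polynomials, power savings first appeared in three recent preprints of OpenAI \cite{O1,O2,O3}.

\begin{thmA}[OpenAI]\label{A}
Let $h\in\Z[x]$ have degree $k\ge2$ and positive leading coefficient.
\begin{enumerate}
\item[\textup{(i)}] If $h$ is intersective, then $D(h(\N),X)\ll_hX^{1-c_k}$, where $c_k>0$ depends only on $k$.
\item[\textup{(ii)}] If $h$ is $\PP$-intersective, then $D(h(\PP),X)\ll_hX^{1-c_h}$, where $c_h>0$ depends on $h$.
\end{enumerate}
\end{thmA}

The proof of (ii) relies on the zero-free half-plane $\Re s>7/8$ of \cite{O4}. We prove a counting theorem which contains both parts, with an exponent of explicit order, and we use neither that half-plane nor Theorem~\ref{A}. Let $\sigma=\sigma(h)$ be the sum of the distinct integers occurring as multiplicities of complex roots of $h$. Thus $\sigma\le k$, and $\sigma=1$ if $h$ has no repeated root.

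\begin{thm}\label{main}
For each $0<\epsilon\le1$ there are $c,C>0$, depending only on $\epsilon$, with the following property. Let $h\in\Z[x]$ be intersective of degree $k\ge2$. There are integers $a\ge1$ and $b\ge0$ depending on $h$ such that, if $X>X_{\min}(h,\epsilon)$ and $A\subseteq\{1,\dots,X\}$ has density $\alpha\ge X^{-c/k^3}$, then
\begin{equation}\label{count}
\#\bigl\{(x,p)\in A\times\PP:\ x+h(ap+b)\in A\setminus\{x\}\bigr\}\gg_{h,\epsilon}\alpha^{C\sigma^{1+\epsilon}}\,\frac{X^{1+1/k}}{\log X}.
\end{equation}
In particular, for such $X$,
\begin{equation}\label{bound}
D(h(\N),X)\le D(h(a\PP+b),X)\le X^{1-c/k^3}.
\end{equation}
If $h$ is $\PP$-intersective, one may take $a=1$ and $b=0$.
\end{thm}

The dependence on $X$ in \eqref{count} is best possible. Random sets show that the power of $\alpha$ must be at least $2$. Hence, when the roots of $h$ have bounded multiplicity, this power is optimal up to a constant factor independent of the degree. The dependence of the constants on $h$ is ineffective, because we use Siegel's theorem.

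The framework of the proof comes from \cite{O1,O2,O3}. One lifts $A$ to a product of finite fields, measures the lift in a seminorm built from reflection positive measures on tuples, and compares one pair correlation with a signed weight on the values of $h$. Lemmas~\ref{dense}, \ref{moment} and \ref{trunc} are versions of estimates in those papers, and we prove them in the form we need. Three further ingredients are required.

The first concerns small primes. Near a root of multiplicity $m$, the tuple measures just mentioned exist only for $p>m^{O(1)}$, and there are too many smaller primes to treat crudely. For these primes we introduce a signed reflection positive measure, modelled on Wick's formula for Gaussian moments. Its error is almost quadratic in the size of the relevant Gauss sums.

The second concerns zeros of $L$-functions near $\Re s=1$. Their contribution to the explicit formula is an element of norm less than $1$ in a Banach algebra. Its effect at low conductors can therefore be cancelled by reweighting the primes with a Neumann series. This is related in spirit to the damping term of Green \cite{Gre}.

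The third is a Weyl estimate over primes of size $Y$, with a saving $Y^{-c/k^2}$, in certain progressions whose modulus may be a fixed power of $Y$.

We do not determine the optimal exponent in \eqref{bound}, nor the optimal growth in $\sigma$ of the power in \eqref{count}. There is a concrete obstacle to improving the order $k^{-3}$, even for integer arguments. Applied to the set of $x$ for which $\theta x$ lies in a short arc, a bound $D(h(\N),X)\ll X^{1-\kappa}$ gives $\min_{n\le N}\|\theta h(n)\|_\T\ll N^{-k\kappa}$ uniformly in $\theta$. For general polynomials, the known exponents in this inequality have order $k^{-2}$; see \cite{Bak,Hu}.

\section{Notation}
\begin{itemize}
\item We write $[X]=\{1,\dots,X\}$ and $e(t)=e^{2\pi it}$. The distance from $t$ to $\Z$ is $\|t\|_\T$, and $\den\xi$ is the reduced denominator of a rational $\xi$.
\item The $p$-adic valuation is $v_p$, and $\widehat\Z=\prod_p\Z_p$. For a set $\cS$ of primes, the \emph{$\cS$-part} of $n$ is $\prod_{p\in\cS}p^{v_p(n)}$. Dirichlet characters are viewed as characters of $\widehat\Z^\times$.
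\item Averages $\E$, densities and $L^r$ norms refer to uniform probability measure unless stated otherwise.
\item The \emph{bias} of a probability density $K$ on a finite abelian group is the largest modulus of its nontrivial Fourier coefficients. It is the $L^2$ operator norm of the kernel $K(y-x)-1$.
\item We fix $h$ and $\epsilon$, and implied constants may depend on both. The exception is that implied constants in exponents, as in $Y^{O(\gamma)}$, are absolute. Here $\gamma>0$ is a sufficiently small absolute constant. Numbered constants $c_i,C_i$ never depend on $h$.
\item We write $Q^{o(1)}$ for a quantity that is $\ll_\eta Q^\eta$ for every $\eta>0$.
\end{itemize}

\section{An overview of the proof}

\textbf{Section \ref{local}.} We describe the local distribution of the values of $h$ and sort the small primes into blocks.

\textbf{Section \ref{iteration}.} We state an increment proposition and deduce Theorem~\ref{main}.

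\textbf{Sections \ref{weyl}--\ref{major}.} These sections contain all the input about primes. They lead to Proposition~\ref{kernel}, which realizes prescribed local distributions by a weight on the values of $h$ at primes.

\textbf{Sections \ref{rp} and \ref{small}.} At each large prime and each block of small primes we construct two nearby measures on tuples. One is reflection positive. Under the other, a fixed pair of entries always differs by a local value of $h$.

\textbf{Sections \ref{lifts} and \ref{incr}.} We prove the increment proposition. In the absence of an increment, a certain average over the first measure is large and is close to the same average over the second. Proposition~\ref{kernel} shows that the latter is small if $A$ contains few pairs.

\section{Intersective polynomials}\label{local}

It suffices to treat $\PP$-intersective $h$, with $a=1$ and $b=0$. Indeed, let $h$ be intersective, choose roots $z_p\in\Z_p$, and choose $b\ge0$ with $h(b)\ne0$. Since $z_p-b$ divides $h(b)$ in $\Z_p$, the product $a=\prod_pp^{v_p(z_p-b)}$ is a positive integer. The polynomial $h(ax+b)$ has the unit root $(z_p-b)/a$ for every $p$, and it has the same $k$ and $\sigma$. Changing sign if necessary, we also assume that the leading coefficient $a_k$ of $h$ is positive.

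Fix roots $z_p\in\Z_p^\times$, of multiplicity $m_p$, and put $z=(z_p)$. The distinct values of $m_p$ have sum at most $\sigma$. Write $h^{[j]}=h^{(j)}/j!$ and
\[
e_p=v_p\bigl(h^{[m_p]}(z_p)\bigr),\qquad s_p=2v_p(m_p)+1\le2m_p.
\]
An irreducible factor of $h$ of multiplicity $m$ has nonzero resultant with $h^{[m]}$, so $e_p=0$ for all but finitely many $p$. In Section~\ref{small} we specify an absolute constant $C_1\ge100$ and a constant $C_2=C_2(\epsilon)$. Fix $p_0\ge a_k(2k)^{C_1+C_2}$ such that $e_p=0$ for $p>p_0$.

We use a variant of the auxiliary polynomials of \cite{Luc,Ric13}. Throughout, $\ell$ is a multiple of $\ell_0=\prod_{p\le p_0}p^{e_p+v_p(m_p)+1}$, and
\[
\lambda(\ell)=\prod_{p\mid\ell}p^{m_pv_p(\ell)+e_p},\qquad h_\ell=\frac h{\lambda(\ell)},\qquad U_\ell=\{u\in\widehat\Z^\times:u\equiv z\bmod\ell\}=\prod_pU_{\ell,p}.
\]
For $p\mid\ell$, Taylor's formula shows that $h_\ell(z_p+\ell x)\in\Z_p[x]$ and
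\begin{equation}\label{taylor}
h_\ell(z_p+\ell x)\equiv(\text{unit})\cdot x^{m_p}\pmod{p^{v_p(m_p)+1}}.
\end{equation}
So $h_\ell$ maps $U_\ell$ to $\widehat\Z$, and $h_\ell(u)\bmod q$ depends only on $u\bmod\ell q$.

Call $u\in U_{\ell,p}$ \emph{regular} if $p\mid\ell$ and $v_p(u-z_p)=v_p(\ell)$, or if $p\nmid\ell h'(u)$. The idea of discarding critical points is due to Rice \cite{Ric19}. Put $g_p=\gcd(m_p,p-1)$ for $p\le p_0$, and $g_p=k$ for $p>p_0$.

\begin{lem}\label{locallaw}
The regular points have measure at least $\max(1/2,1-k/p)$ in $U_{\ell,p}$. For a uniform regular $u$, the value $h_\ell(u)$ has a density $K_{\ell,p}$ on $\Z_p$ which is periodic modulo $p^{s_p}$, and whose nonzero values are $\asymp1$. If $p\nmid m_p$, then $K_{\ell,p}\le2g_p$ and its bias is at most $2g_p/\sqrt p$.
\end{lem}

\begin{proof}
Let $p\mid\ell$ and $v=v_p(m_p)$. The derivative of the polynomial in \eqref{taylor} has valuation $v$ at every unit. By Hensel's lemma, the polynomial carries uniform measure on a unit class modulo $p^{v+1}$ to uniform measure on a class modulo $p^{2v+1}$. If $v=0$, the resulting law is uniform on a coset of the subgroup of index $g=\gcd(m_p,p-1)$ in $\F_p^\times$. Gauss sums bound its bias by $g\sqrt p/(p-1)$.

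If $p\nmid\ell$, then $p>p_0$ and at most $k$ classes modulo $p$ are not regular. Hensel's lemma applies with $v=0$, each value has at most $k$ preimages, and Weil's bound gives bias at most $((k-1)\sqrt p+k)/(p-k)$.
\end{proof}

Let $\cS=\{p:p\le(2m_p)^{C_1}\}$ be the set of \emph{small} primes, and let $\cS_0=\{p\in\cS:m_p\ge2\}$. Define a completely multiplicative function by
\[
\wt p=p^{1/(\sigma m_p^\epsilon)}\quad(p\in\cS_0),\qquad\wt p=p\quad(p\notin\cS_0).
\]
Then
\begin{equation}\label{size}
\wt p\le p\le\wt p^{km_p},\qquad\ell\le\wt\ell^{\sigma^{1+\epsilon}}\le\wt\ell^{k^2}.
\end{equation}
For $p\in\cS$, put $\rho_p=1$ if $p\mid m_p$, and $\rho_p=\min(1,2g_p/\sqrt p)$ otherwise.

\begin{lem}\label{blocks}
Let $0<\epsilon_0<1$. There are $B=B(\epsilon,\epsilon_0)$ and a partition $\cS=\cB_0\cup\cB_1\cup\cdots$ such that $\sum_{p\in\cB_j}\log\wt p\le B$ for all $j$, and
\[
\sum_{j\ge1}\max_{p\in\cB_j}\rho_p^{2-\epsilon/C_1}\le\epsilon_0.
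\]
In particular, $\cB_0$ contains every prime with $p\mid m_p$.
\end{lem}

\begin{proof}
In this proof implied constants depend only on $\epsilon$. Consider $\Sigma=\sum_{p\in\cS}\rho_p^{2-\epsilon/C_1}\log\wt p$. The primes with $m_p=1$ contribute $O(1)$. Those with $m_p=m\ge2$ contribute
\[
\ll\frac1{\sigma m^\epsilon}\Biggl(\log m+m^{\epsilon/2}\sum_{g\mid m}g^2\sum_{\substack{p\le(2m)^{C_1}\\p\equiv1\bmod g}}\frac{\log p}p\Biggr)\ll\frac{m^{1+\epsilon/2}\log^3m}{\sigma m^\epsilon}\ll\frac m\sigma.
\]
Hence $\Sigma\ll1$. Also $\log\wt p\ll1$ on $\cS$. List $\cS$ in decreasing order of $\rho_p$. For large $B$ we can cut the list into consecutive blocks with $\sum\log\wt p\in[B/2,B]$, except that the last sum may be smaller. The largest $\rho_p$ in a block is at most the smallest in the preceding block, so the displayed sum is at most $2\Sigma/B$.
\end{proof}

\begin{lem}\label{coeff}
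Let $p\in\cS_0$ and $m=m_p$, and let $n,n',x\in\Z_p$ satisfy $nx\equiv n'x\equiv z_p\pmod\ell$. The coefficient of $y^m$ in $h_\ell(n(x+\ell y))$ is a $p$-adic unit. The coefficient of $y^{m-1}$ in $h_\ell(n(x+\ell y))-h_\ell(n'(x+\ell y))$ has valuation $v_p(m(n-n')/\ell)$.
\end{lem}

\begin{proof}
The first coefficient is $(n\ell)^mh^{[m]}(nx)/\lambda(\ell)$, and $h^{[m]}(nx)$ has valuation $e_p$. The second is $(\ell/x)^{m-1}(G(nx)-G(n'x))/\lambda(\ell)$, where $G(t)=t^{m-1}h^{[m-1]}(t)$. The difference quotient of $G$ is congruent modulo $\ell$ to $G'(z_p)=mz_p^{m-1}h^{[m]}(z_p)$, whose valuation $e_p+v_p(m)$ is less than $v_p(\ell)$.
\end{proof}

\section{The iteration argument}\label{iteration}

Later we choose an integer $d$ and a number $0<\delta\le1/(100d)$, both depending only on $\epsilon$. Let $Q$ be sufficiently large in terms of $h$ and $\epsilon$, and suppose that
\begin{equation}\label{range}
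R:=Q^{30d}\le X^{\gamma/(2k^3)}.
\end{equation}
Call $A\subseteq[X]$ \emph{deficient} if, for each $x\in A$, the number of primes $p$ with $x+h(p)\in A\setminus\{x\}$ is at most
\[
\mathcal D:=\frac{X^{1/k}}{Q^{\sigma^{1+\epsilon}}R^6\log X}.
\]
A \emph{cell} with parameters $(j,\ell)$ is the intersection of an interval $(iX3^{-j},(i+1)X3^{-j}]$, where $0\le i<3^j$, with a residue class modulo $\lambda(\ell)$. Its \emph{cost} is $3^j\wt\ell$. There are finitely many cells of cost at most $Q$. By \eqref{size} and \eqref{range}, each of them has at least $X^{1/2}$ elements.

Sections \ref{weyl}--\ref{incr} are devoted to the following proposition.

\begin{prop}\label{increment}
Let $A\subseteq[X]$ be deficient. One can attach a number $N(\cC)$ to each cell $\cC$ of cost at most $Q$ so that the following hold.
\begin{enumerate}
\item[\textup{(1)}] We have $|A\cap\cC|/|\cC|\le N(\cC)\le Q^{\delta/10}$.
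\item[\textup{(2)}] If $\cost(\cC)\le Q^{1/4}$ and $N(\cC)\ge Q^{-\delta/10}$, then some cell $\cC'$ of cost at most $Q$ satisfies
\[
N(\cC')\cost(\cC')^{-\delta}>N(\cC)\cost(\cC)^{-\delta}.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{increment}]
Take $Q=Q_h\alpha^{-10/\delta}$, where $Q_h$ is large in terms of $h$ and $\epsilon$. With $c=\gamma\delta/(1000d)$, condition \eqref{range} holds for large $X$. We claim that the count in \eqref{count} exceeds $\alpha X\mathcal D/2$, which gives the theorem.

If not, $A$ has a deficient subset of size at least $\alpha X/2$. This subset has density at least $\alpha/2$ on some cell with parameters $(0,\ell_0)$. Therefore the maximum of $N(\cC)\cost(\cC)^{-\delta}$ is at least $\alpha\wt{\ell_0}^{-\delta}/2\ge Q^{-\delta/10}$. A maximizing cell has $N(\cC)\ge Q^{-\delta/10}$ and, by (1), cost at most $Q^{1/5}$. This contradicts (2).
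\end{proof}

\section{The Weyl estimate}\label{weyl}

In Sections \ref{weyl}--\ref{major}, $Y$ is large and
\[
\wt\ell\le R\le R_0:=Y^{\gamma/k^2},\qquad\lambda=\lambda(\ell),\qquad M=3h_\ell(Y)\asymp Y^k/\lambda.
\]
By \eqref{size}, $\ell\le Y^\gamma$ and $M\ge Y$. We use \cite[Theorem 1.6]{Woo}.

\begin{thmA}[Wooley]\label{B}
Let $0<\tau<1/(4k(k-1))$ and $\tau'>k\tau$, and let $L$ be large in terms of $k,\tau,\tau'$. If
$|\sum_{1\le y\le L}e(\alpha_1y+\dots+\alpha_ky^k)|\ge L^{1-\tau}$,
then there is a positive integer $q\le L^{\tau'}$ with $\|q\alpha_j\|_\T\le L^{\tau'-j}$ for $1\le j\le k$.
\end{thmA}

\begin{lem}\label{minor}
There is an absolute constant $C_3\ge1$ such that the following holds with $H=Y^{C_3\gamma}$. Let $\chi$ be a character modulo $\ell r$, let $r,|t|\le R_0^{200k}$, and let $I\subseteq[Y,2Y]$ be an interval. If
\[
\Biggl|\sum_{\substack{n\in I\\n\equiv z\bmod\ell}}\Lambda(n)\chi(n)n^{it}e(\theta h_\ell(n))\Biggr|\ge\frac Y{\ell R_0^{10}},
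\]
then $|\theta-\xi|\le H/M$ for some rational $\xi$ with $\den\xi\le H$.
\end{lem}

\begin{proof}
\emph{Step 1: bilinear sums.} Put $\eta=R_0^{-11}$. Apply Vaughan's identity with both parameters $Y^{1/4}$, followed by a dyadic decomposition and the divisor bound. We find $N\le2Y^{1/2}$ and $|\alpha_n|,|\beta_x|\le1$ with
\[
\Biggl|\sum_{N\le n<2N}\ \sum_{\substack{nx\in I\\nx\equiv z\bmod\ell}}\alpha_n\beta_xe(\theta h_\ell(nx))\Biggr|\ge\frac{\eta Y}\ell.
\]
Here either (I) $\beta_x$ is $\chi(x)x^{it}$ times a monotone function, or (II) $N\ge Y^{1/4}$. Put $N'=Y/N$.

In case (I), the inner sum is $\gg\eta N'/\ell$ for $\gg\eta N$ values of $n$, which we call \emph{good}. Put $\Delta=\ell r$, $n'=0$ and $f_n(x)=h_\ell(nx)$. Split the range of $x$ into classes modulo $\Delta$ and intervals of length $N'R_0^{-200k}$, and remove $\beta_x$ by partial summation.

In case (II), put $\Delta=\ell$, restrict $n$ to a suitable class modulo $\ell$, and apply Cauchy--Schwarz in $x$. We obtain $n'\in[N,2N)$ and $\gg\eta^2N/\ell$ values $n\equiv n'\pmod\ell$ for which $f_n(x)=h_\ell(nx)-h_\ell(n'x)$ satisfies $|\sum_xe(\theta f_n(x))|\gg\eta^2N'/\ell$. Discard those $n$ with $|n-n'|<\eta^3N$, and those for which the $\cS_0$-part of $(n-n')/\ell$ exceeds $\eta^{-3}$. This removes $\ll\eta^3(\log Y)^{|\cS_0|}N/\ell$ values. Call the rest \emph{good}.

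In both cases, each good $n$ has a progression $x_n+\Delta[L]$, with $nx_n\equiv z\pmod\ell$ and $L\gg\eta^2R_0^{-200k}N'/\Delta$, on which $e(\theta f_n)$ has mean $\gg\eta^2$ in modulus. Note that $Y^{1/3}\le L\le Y$. Write $f_n(x_n+\Delta y)=\sum_jb_j(n)y^j$. The $b_j(n)$ are integers, and
\[
b_j(n)\ll M(\Delta/N')^j,\qquad b_k(n)=a_k\Delta^k(n^k-n'^k)/\lambda.
\]
Put $Z=R_0^{400k}$, so that $Z^k=Y^{O(\gamma)}$. Theorem~\ref{B}, with $\tau=70\gamma/k^2$ and $\tau'=2k\tau$, gives $q_n\le Z$ such that
\begin{equation}\label{approx}
\|q_n\theta b_j(n)\|_\T\le(Z\Delta/N')^j\qquad(1\le j\le k).
\end{equation}

\emph{Step 2: a first approximation.} We claim that there are a rational $\xi$ and a positive integer $s_1\le Y^{O(\gamma)}$ with
\begin{equation}\label{first}
|\theta-\xi|\le Y^{O(\gamma)}/M,\qquad\den\xi\mid s_1\ell^{2k}.
\end{equation}
In case (I) with $N\le\eta^{-3}$, this follows from \eqref{approx} with $j=k$.

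Otherwise, put $\ell_*=1$ in case (I) and $\ell_*=\ell$ in case (II). By the pigeonhole principle there are good values $n_i=n_0+\ell_*y_i$ with integers $0=y_0<\dots<y_k\le\eta^{-3}$. Put
\[
s=\prod_iq_{n_i}\prod_{i<i'}(y_{i'}-y_i)\le Y^{O(\gamma)},\qquad\omega=\frac{\theta sa_k(\Delta\ell_*)^k}\lambda,\qquad\zeta=s\Bigl(\frac{Z\Delta\ell_*}{N'}\Bigr)^k.
\]
For $0\le j<k$, let $d_j$ be the divided difference of $x^k-n'^k$ at $n_0,\dots,n_{k-j}$. This is the complete symmetric polynomial of degree $j$ in these points. So $d_0=1$, and $d_j\asymp N^j$ is an integer. Put $d_k=|n_0^k-n'^k|\ge\eta^3N^k$.

Each $\omega d_j$ is a combination of the numbers $q_{n_i}\theta b_k(n_i)$ with integer coefficients of size at most $s\ell_*^k$. Hence $\|\omega d_j\|_\T\ll\zeta$. Since $d_{j+1}\ll Nd_j$ and $N\zeta\ll Y^{O(\gamma k)-(k-1)/2}=o(1)$, induction on $j$ gives $d_j\|\omega\|_\T\ll\zeta$. The case $j=k$ yields \eqref{first}.

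\emph{Step 3: reducing the denominator.} Fix a good $n$. By \eqref{approx} and \eqref{first},
\begin{equation}\label{approx2}
\|q_n\xi b_j(n)\|_\T\le Y^{-j/3}\qquad(1\le j\le k).
\end{equation}
Let $s_2$ be $r^k$ in case (I), and $k!$ times the $\cS_0$-part of $(n-n')/\ell$ in case (II). Thus $s_2\le Y^{O(\gamma)}$. Let $q=\den\xi$, and let $q_{>m}$ be the part of $q$ composed of primes $p\in\cS_0$ with $m_p>m$. By \eqref{size} and \eqref{first},
\[
q/q_{>m}\le s_1\wt\ell^{2k^2m}\le Y^{O(\gamma m)}\qquad(1\le m\le k).
\]
We show by descending induction that $q_{>m}\mid q_ns_2$. This is trivial for $m=k$. If it holds for some $m\ge2$, then $q\le Y^{O(\gamma m)}<Y^{(m-1)/3}$. So \eqref{approx2} forces $q\mid q_nb_j(n)$ for $j=m-1$ and $j=m$. Lemma~\ref{coeff} then gives $v_p(q)\le v_p(q_ns_2)$ for every $p\in\cS_0$ with $m_p=m$, which is the assertion for $m-1$. The case $m=1$ gives $q\le Y^{O(\gamma)}$.
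\end{proof}

\section{Reweighting the primes}\label{reweight}

The following statement combines the theorems of Landau--Page and Siegel (see \cite{Dav}) with the log-free density estimates of Gallagher \cite{Gal} and Bombieri \cite{Bom}; see also \cite[Section 1]{TZ}.

\begin{thmA}\label{C}
There are absolute constants $0<c_1<1<C_0$ with the following property. Let $T\ge3$, and consider the nontrivial zeros $\varrho$, with $|\Im\varrho|\le T$ and counted with multiplicity, of the $L$-functions of all primitive characters of conductor at most $T$. At most one has $\Re\varrho>1-c_1/\log T$. If it exists, it is a real number $\beta_1$, and $1-\beta_1\gg_\eta q_1^{-\eta}$ for every $\eta>0$, where $q_1$ is the corresponding conductor. Put $\vartheta=(1-\beta_1)\log T$ in this case, and $\vartheta=1$ otherwise. For $1/2\le x\le1$, at most $C_0\vartheta T^{C_0(1-x)}$ of the remaining zeros have $\Re\varrho>x$.
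\end{thmA}

Consider formal sums $\phi=\sum c(\chi,s)[\chi,s]$ over primitive characters $\chi$ and complex $s$ with $\Re s\le0$. Those with $\|\phi\|=\sum|c(\chi,s)|<\infty$ form a Banach algebra under $[\chi,s][\chi',s']=[\chi\chi',s+s']$. Such a sum defines the function
\[
\phi(u,t)=\sum c(\chi,s)\chi(u)(t/Y)^s\qquad(u\in\widehat\Z^\times,\ Y\le t\le2Y).
\]
Let $T=Y^{c_0}$, where $c_0$ is a small absolute constant; $\gamma$ is taken small in terms of $c_0$. Put
\[
\psi=\sum_{\chi,\varrho}Y^{\varrho-1}[\overline\chi,\varrho-1],
\]
summed over the zeros in Theorem~\ref{C} with $\Re\varrho>1/2$. If $\chi$ has conductor at most $T$, and $\Phi$ has supremum and total variation at most $1$ on $[Y,2Y]$, then the explicit formula \cite[Chapters 17 and 19]{Dav} and partial summation give
\begin{equation}\label{explicit}
\sum_{Y<p\le2Y}\chi(p)\Phi(p)\log p=\int_Y^{2Y}\E_{u\in\widehat\Z^\times}\chi(u)\bigl(1-\psi(u,t)\bigr)\Phi(t)\,dt+O\Bigl(\frac{Y\log^2Y}T\Bigr).
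\end{equation}

Put $P=R^{100k}$. A character is \emph{low} if its conductor divides $\ell r$ for some $r\le P$. A pair $[\chi,s]$ is \emph{low} if $\chi$ is low and $|\Im s|\le P$.

\begin{lem}\label{neumann}
There is an element $\varpi$ supported on low pairs such that $\varpi(1-\psi)-1$ contains no low pair. Both elements have norm $\ll R$.
\end{lem}

\begin{proof}
Take $c_0\le1/(2C_0)$. By Theorem~\ref{C} and partial summation, the zeros other than $\beta_1$ contribute at most $2C_0\vartheta e^{-c_1/(2c_0)}$ to $\|\psi\|$. This is at most $\vartheta/4$ for small $c_0$. If $\beta_1$ exists, it contributes $Y^{\beta_1-1}\le e^{-\vartheta}\le1-\vartheta/2$. In either case $\|\psi\|\le1-\vartheta/4$.

Let $\Pi$ be the projection onto low pairs, and consider the operator $\phi\mapsto\Pi(\phi\psi)$ on the image of $\Pi$. Its norm is at most $1/4$ unless $\beta_1$ exists and its character is a quotient of two low characters. In that case $q_1\le\ell P^2\le R^{k^2+200k}$, so $\vartheta\gg1/R$. Hence the Neumann series gives a solution of $\varpi=1+\Pi(\varpi\psi)$ with $\|\varpi\|\ll R$. Finally, $\varpi(1-\psi)-1=\Pi(\varpi\psi)-\varpi\psi$.
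\end{proof}

The characters that remain do not correlate with our polynomial phases.

\begin{lem}\label{mixed}
If $\chi$ is not low, $\chi'$ has modulus $\ell r'$ with $r'\le R$, and $\xi\in\mathbb Q$, then
\[
\E_{u\in U_\ell}\chi(u)\chi'(u)e(\xi h_\ell(u))\ll R^{-10}.
\]
\end{lem}

\begin{proof}
Let $\ell'$ and $\lambda'$ be the $\cS_0$-parts of $\ell$ and $\lambda$, and note that $\ell/\ell'\le R$. Detect the congruence modulo $\ell/\ell'$ with characters $\chi''$. The average is then bounded by a sum of at most $R$ terms
\[
\bigl|\E_u(\chi\chi'\chi'')(u)\,e(\xi'h(u)/\lambda')\bigr|,\qquad\xi'=\xi\lambda'/\lambda,
\]
where $u$ runs over the units congruent to $z$ modulo $\ell'$. Let $q=\den\xi'$. The exponential is periodic modulo $\ell'q$, so the term vanishes unless the conductor of $\chi$ divides $\ell r'q$. We may thus assume that $q>P/R$, and it suffices to bound each term by $O(q^{-1/(3k)})$.

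The term factors over primes. If $p^j\,\|\,q$, then the square of its $p$-factor is at most
\[
\E_v\bigl|\E_ue\bigl(\xi'(h(uv)-h(u))/\lambda'\bigr)\bigr|,
\]
where $v$ runs over the units of $\Z_p$ congruent to $1$ modulo $\ell'$. If $p\nmid\ell'$, consider the leading coefficient $a_k(v^k-1)$ of $h(uv)-h(u)$. If $p\mid\ell'$, write $u=z_p+\ell y$ and consider the coefficient of $y^{m_p-1}$, whose valuation is given by Lemma~\ref{coeff}. In both cases the coefficient has valuation at least $i$ with probability $\ll p^{-i}$.

Hua's estimate \cite[Theorem 7.1]{Vau} gives $\int_{\Z_p}e(f(y))\,dy\ll_k|f_n|_p^{-3/(4k)}$ for any nonconstant coefficient $f_n$ of a polynomial $f$ of degree at most $k$. Subtracting the integral over $p\Z_p$ gives the same bound over $\Z_p^\times$. So the square of the $p$-factor is
\[
\ll\sum_{0\le i\le j}p^{-i}p^{-3(j-i)/(4k)}\ll p^{-3j/(4k)}.
\]
Multiplying over $p\mid q$ gives $q^{-3/(8k)+o(1)}$, which suffices.
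\end{proof}

\section{The major arc estimate}\label{major}

Let $q=\prod_{p\mid q}p^{s_p}$ be divisible by every prime $p\le p_0$, and let $b$ be an integer with $K_{\ell,p}(b)>0$ for all $p\mid q$. For each $p\nmid q$, let $\widetilde K_p\ll K_{\ell,p}$ be a probability density on $\F_p$ with bias $\ll p^{-1/4}$. If $\den\xi$ is squarefree and coprime to $q$, let $\mathfrak m(\xi)$ be the expectation of $e(\xi x)$ when the residues of $x$ are independent with densities $\widetilde K_p$. Otherwise put $\mathfrak m(\xi)=0$. Thus $\mathfrak m(\xi)\ll(\den\xi)^{-1/5}$. For $1\le Q_1\le R/q$ and $J=[h_\ell(Y),h_\ell(2Y)]$, define
\[
\cK(n)=\1_J(n)\,\1_{n\equiv b\bmod q}\sum_{\substack{\xi\in\mathbb Q/\Z\\\den\xi\le Q_1}}\mathfrak m(\xi)e(-\xi n).
\]

\begin{prop}\label{kernel}
There is a function $\cK'$ on $\Z$, supported on values $h_\ell(p)$ at primes $Y<p\le2Y$, such that
\[
\|\cK'\|_\infty\ll\frac{\ell R^4M\log Y}Y,\qquad\sup_\theta\Bigl|\sum_n\bigl(\cK(n)-\cK'(n)\bigr)e(\theta n)\Bigr|\ll MQ_1^{-1/5}.
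\]
\end{prop}

\begin{proof}
Expanding the congruence condition, write $\cK(n)=\1_J(n)\sum_\xi a(\xi)e(-\xi n)$, where $|a(\xi)|\le1$ and $a(\xi)=0$ unless $\den\xi\le R$.

\emph{The local weight.} For $p\mid q$, put $\widetilde K_p=\1_{b+q\Z_p}$. For every $p$, let $G_p$ be the function on $U_{\ell,p}$ which vanishes off the regular points, and on them equals $(\widetilde K_p/K_{\ell,p})(h_\ell(u))$ divided by their measure. By Lemma~\ref{locallaw}, $G_p\ll1$, it is periodic modulo $\ell p^{s_p}$, and $h_\ell$ carries $G_p(u)\,du$ to $\widetilde K_p(x)\,dx$. Put
\[
G=\prod_{p\mid q}G_p\sum_{\substack{r\le Q_1\text{ squarefree}\\(r,q)=1}}\ \prod_{p\mid r}(G_p-1).
\]
The term indexed by $r$ is $\ll R$, and is constant on each of the at most $qr$ classes modulo $\ell qr$ in $U_\ell$. So $G$ is a combination of characters to moduli $\ell r'$ with $r'\le R$, with coefficients of total size $\ll R^3$. We claim that, for all rational $\xi$,
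\begin{equation}\label{model}
\E_{u\in U_\ell}G(u)e(\xi h_\ell(u))=a(\xi)+O(Q_1^{-1/5}).
\end{equation}
Let $r_0$ be the product of the primes dividing $\den\xi$ but not $q$. Only $r\mid r_0$ contribute, since $\E G_p=1$ for $p\nmid q$. If $r_0\le Q_1$, these terms sum to $\prod_{p\mid qr_0}G_p$, and the average equals $a(\xi)$. If $r_0>Q_1$, then $a(\xi)=0$, and by Lemma~\ref{locallaw} the average is at most $\prod_{p\mid r_0}O(p^{-1/4})\ll r_0^{-1/5}$. This proves \eqref{model}.

With $\varpi$ from Lemma~\ref{neumann}, define
\[
\cK'(h_\ell(p))=\varphi(\ell)\,G(p)\,\varpi(p,p)\,h_\ell'(p)\log p\qquad(Y<p\le2Y,\ p\equiv z\bmod\ell).
\]
The bound for $\|\cK'\|_\infty$ is immediate.

\emph{Minor arcs.} Suppose that $\theta$ is not within $H/M$ of a rational with denominator at most $H$. Summing geometric series gives $\sum\cK(n)e(\theta n)\ll R^2M/H\le M/R$. For $\cK'$, expand $G$ and $\varpi$, remove the factors $h_\ell'(p)(p/Y)^{\Re s}$ by partial summation, and apply Lemma~\ref{minor}. Higher prime powers are negligible, so we get $O(R^4M/R_0^{10})$.

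\emph{Major arcs.} Let $\theta=\xi+\beta$ with $\den\xi\le H$ and $|\beta|\le H/M$. Every other frequency of $\cK$ is at distance $\gg1/(RH)$ from $\theta$, so
\[
\sum_n\cK(n)e(\theta n)=a(\xi)\int_Je(\beta x)\,dx+O(R^3H).
\]
The function $\varphi(\ell)\1_{U_\ell}(u)e(\xi h_\ell(u))$ is a combination of the characters modulo $\ell\den\xi$, with coefficients of modulus at most $1$. After expanding $G$ and $\varpi$ as well, all conductors are at most $\ell HPR\le T$. So \eqref{explicit} shows that $\sum\cK'(n)e(\theta n)$ equals
\[
\int_Y^{2Y}\E_{u\in U_\ell}\Bigl[\bigl(\varpi(1-\psi)\bigr)(u,t)\,G(u)e(\xi h_\ell(u))\Bigr]e(\beta h_\ell(t))h_\ell'(t)\,dt+O\bigl(MY^{O(\gamma)}/T\bigr).
\]
The error is $O(M/R)$. By \eqref{model}, the term $1$ in $\varpi(1-\psi)$ gives $a(\xi)\int_Je(\beta x)\,dx+O(MQ_1^{-1/5})$.

No other pair $[\chi,s]$ in $\varpi(1-\psi)$ is low. If $\chi$ is not low, we use Lemma~\ref{mixed}. If $|\Im s|>P$, van der Corput's lemma for the $(k+1)$st derivative gives
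\[
\int_Y^{2Y}(t/Y)^se(\beta h_\ell(t))h_\ell'(t)\,dt\ll MP^{-1/(k+1)}\le MR^{-10}.
\]
In total these pairs contribute $O(R^4\cdot MR^{-10})$.
\end{proof}

\section{Reflection positivity}\label{rp}

Let $V=\prod_j\Z/2n_j\Z$ be a finite product of at least five cycles, with all $n_j\ge3$. We write $w(j)$ for the coordinates of $w\in V$. A \emph{half-space in direction $j$} is a set $\cH=\{w:w(j)\in\{i+1,\dots,i+n_j\}\}$. Its \emph{reflection} $\tau$ replaces $w(j)$ by $2i+1-w(j)$, and exchanges $\cH$ with its complement. Let $w^+$ be obtained from $w$ by adding $2$ to each even coordinate and subtracting $2$ from each odd one. This map commutes with all reflections. Put $w_i=(2i,\dots,2i)$, so that $w_i^+=w_{i+1}$.

Let $\Omega$ be a finite abelian group. We call the entries of $x\in\Omega^V$ \emph{labels}. A \emph{law} is a real signed measure on $\Omega^V$ of total mass $1$ which is invariant under adding a constant to all labels. It is \emph{reflection positive} if it is invariant under all reflections and
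\[
\int\Phi(x|_\cH)\,\Phi(x\circ\tau|_\cH)\,d\mu(x)\ge0
\]
for every half-space $\cH$ and real $\Phi$. Products of such laws are reflection positive, since tensor products of positive semidefinite matrices are positive semidefinite. For real functions on $\Omega$, put
\[
\cZ_\mu((F_w))=\int\prod_{w\in V}F_w(x_w)\,d\mu,\qquad\|F\|_\mu=\cZ_\mu(F,\dots,F)^{1/|V|}.
\]
The next lemma is the chessboard estimate of \cite{FILS}.

\begin{lem}\label{chess}
If $\mu$ is a reflection positive law, then $|\cZ_\mu((F_w))|\le\prod_w\|F_w\|_\mu$. Moreover $\|\cdot\|_\mu$ is a seminorm, and averaging over translations does not increase it.
\end{lem}

\begin{proof}
By scaling, it suffices to show that $|\cZ_\mu|\le1$ when all $\|F_w\|_\mu\le1$. Among all assignments of these functions to $V$, repetitions allowed, choose one maximizing $|\cZ_\mu|$. By Cauchy--Schwarz, keeping the assignment on one half-space and mirroring it on the other gives another maximizer. Repeated mirroring in one direction doubles an arc on which the assignment does not depend on that coordinate, until the arc is the whole cycle. Treating each direction in turn, we reach a constant maximizer, whose value is at most $1$. The triangle inequality follows by expanding $\|F+G\|_\mu^{|V|}$, and the last assertion follows from translation invariance.
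\end{proof}

On $\Z/2n\Z$, put $J_n(0)=0$ and $J_n(i)=\sum_{l\in\Z}(i+2nl)^{-2}$ for $i\ne0$. Then
\begin{equation}\label{J}
\bigl(J_n(i+i'-1)\bigr)_{1\le i,i'\le n}\ \text{ is positive definite.}
\end{equation}
Indeed, each $l$ contributes a matrix $(x_i+x_{i'})^{-2}=\int_0^\infty ye^{-x_iy}e^{-x_{i'}y}\,dy$ with distinct $x_i>0$.

The following construction is a variant of \cite[Section 3]{O3}.

\begin{lem}\label{dense}
There is $C(V)$ such that the following holds. Let $L\ge2$ and $p>L^{C(V)}$, and let $K\le L$ be a probability density on $\F_p$ with bias at most $L/\sqrt p$. There are nonnegative laws $\mu,\nu$ on $\F_p^V$ with these properties.
\begin{enumerate}
\item[\textup{(a)}] $\mu$ is reflection positive, and $\mu-\nu$ has total variation at most $p^{-5/4}$.
\item[\textup{(b)}] Under $\nu$, the difference $x_{w_1}-x_{w_0}$ has density $\ll_{L,V}K$.
\item[\textup{(c)}] Under either law, if $\E G=0$ and $w\in V$, the conditional expectation of $G(x_w)$ given the other labels has $L^2$ norm $\ll_{L,V}p^{-1/4}\|G\|_2$.
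\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho=L/\sqrt p$. Let $\mathcal E$ be the set of pairs $(w,w')$ such that $w'$ agrees with $w^+$ in all but at most two coordinates, and put $r=|\mathcal E|$. This directed graph is invariant under reflections. It has no loops or opposite edges, because there are at least five coordinates and $w^{++}$ differs from $w$ in all of them. Give the edge $(w,w')$ the weight $K(y_{w'}-y_w)$, where $y\in\F_p^V$.

Let $\Xi$ be a product of weights of edges running between two disjoint vertex sets, viewed as a kernel between their label spaces. Then
\begin{equation}\label{cut}
\|\Xi-1\|_{L^2\to L^2}\le rL^r\rho.
\end{equation}
To see this, replace the weights by $1$ one at a time, and fix all labels except the two on the current edge. Every other weight involves at most one of these two labels.

For a product map $\phi=(\phi_j):V\to V$, let $\nu_\phi$ be the distribution of $y\circ\phi$, where $y$ is uniform and is weighted by the product over all edges inside $\phi(V)$. For a self-map $\phi_j$ of the $j$th cycle, put
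\[
\Psi(\phi_j)=\sum_{i,i'}J_{n_j}(i-i')\1_{\phi_j(i)=\phi_j(i')},\qquad c(\phi_j)=L^{C'\Psi(\phi_j)}\ge1,
\]
where $C'=C'(V)$ is large. With $\kappa=2rL^{2r}\rho$, define
\[
\mu^*=\sum_{S}\kappa^{|S|}\sum_{\phi:\ \phi_j=\mathrm{id}\ (j\notin S)}\ \prod_{j\in S}c(\phi_j)\,\nu_\phi,
\]
where $S$ runs over sets of directions. This measure is translation invariant. It is also invariant under a reflection $\tau$ in direction $j$: replace $\phi_j$ by $\phi_j\circ\tau$ if $j\in S$, and $y$ by $y\circ\tau$ if $j\notin S$.

To check positivity across a half-space $\cH$ in direction $j$, fix $\Phi$, the set $S\setminus\{j\}$, and the maps in the other directions. Describe $\phi_j$ by the pair $(f,f')$ of restrictions of $\phi_j$ and $\phi_j\circ\tau$ to the half-cycle. Let $I(f,f')$ be the reflection form of $\nu_\phi$ at $\Phi$. Then $I(f,f)$ is the average of $\Phi^2$, weighted by the edges inside $\phi(\cH)$. Hence
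\[
|I(f,f')|\le L^rI(f,f)^{1/2}I(f',f')^{1/2}.
\]
The quantity $\Psi(f,f)+\Psi(f',f')-2\Psi(f,f')$ is twice the sum over $i$ of the quadratic form \eqref{J} at $\1_{f=i}-\1_{f'=i}$. It is therefore positive when $f\ne f'$. For large $C'$ the diagonal terms dominate, and
\[
\sum_{f,f'}c(f,f')I(f,f')\ge\tfrac12\sum_fc(f,f)I(f,f)\ge\tfrac12I(\iota,\iota),
\]
where $\iota$ is the inclusion of the half-cycle. In the term with $j\notin S$, replacing the weights of the crossing edges by $1$ gives a square. By \eqref{cut}, this term is at least $-rL^{2r}\rho\,I(\iota,\iota)$. By the choice of $\kappa$, the total is nonnegative.

The telescoping argument for \eqref{cut} shows that $\nu_{\mathrm{id}}$ has mass within $rL^r\rho$ of $1$. The terms with $|S|=i$ have mass at most $L^{C''}p^{-i/2}$, where $C''=C''(V)$. Let $\mu$ be $\mu^*$ normalized, and let $\nu$ be the normalized sum of the terms with $|S|\le2$. Then (a) holds for large $C(V)$. If $|S|\le2$, then $(\phi(w_0),\phi(w_1))\in\mathcal E$, which gives (b).

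For (c), we bound $\int G(x_w)\Phi$, where $\Phi$ depends on the other labels and has $L^2$ norm $1$ for the law in question. The terms with $S\ne\emptyset$ have mass $\ll p^{-1/2}$ and uniform marginals, so they contribute $\ll p^{-1/4}\|G\|_2$. For $\nu_{\mathrm{id}}$, let $\Xi$ be the product of the weights at $w$, and put $G_1=\E_{x_w}G\Xi$ and $G_0=\E_{x_w}\Xi$. By \eqref{cut}, $\|G_1\|_2\ll\rho\|G\|_2$ and $\|G_0-1\|_2\ll\rho$. Also $G_1^2\ll G_0\|G\|_2^2$. Separating the cases $G_0\ge1/2$ and $G_0<1/2$ gives $\E(G_1^2/G_0)\ll\rho^2\|G\|_2^2$. By Cauchy--Schwarz, $\nu_{\mathrm{id}}$ contributes $\ll\rho\|G\|_2$.
\end{proof}

\section{The small primes}\label{small}

We now fix
\[
V_1=(\Z/6\Z)^5,\quad C_1=\max(100,C(V_1)),\quad t=\lceil5C_1/\epsilon\rceil,\quad n=2^{t+3},\quad V=V_1\times(\Z/2n\Z)^t,
\]
and put $d=|V|$ and $C_2=C(V)$. The last $t$ directions are called \emph{long}. In this section implied constants depend only on $V$.

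Let $K$ be any probability density on a finite abelian group $\Omega$ with bias at most $\rho\in(0,1]$. No bound on $\|K\|_\infty$ is assumed. Attach a function $\Gamma$ of $x\in\Omega^V$ to each unordered pair of vertices as follows. For the pair $\{w,w^+\}$ it is $K(x_{w^+}-x_w)-1$. If $w$ and $w'$ differ only in direction $j$, we call them \emph{aligned} and take
\[
C'\rho\,J_{n_j}(w(j)-w'(j))\bigl(|\Omega|\1_{x_w=x_{w'}}-1\bigr),
\]
where $C'=C'(V)$ is large. For other pairs $\Gamma=0$. For a matching $\mathcal M$ on $V$, possibly empty, let $\Gamma_{\mathcal M}$ be the product over its pairs. Define two measures by their densities:
\begin{equation}\label{wick}
\mu=\sum_{\mathcal M}\Gamma_{\mathcal M},\qquad\nu=K(x_{w_1}-x_{w_0})\sum_{\mathcal M\not\ni\{w_0,w_1\}}\Gamma_{\mathcal M}.
\end{equation}
Each $\Gamma$ has mean zero in each of its variables, so both measures are laws. They have total variation $O(1)$.

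\begin{lem}\label{wickrp}
The law $\mu$ in \eqref{wick} is reflection positive.
\end{lem}

\begin{proof}
Reflection invariance is clear. Fix a half-space $\cH$. The functions $\Gamma$ for the pairs $\{w,\tau w'\}$ with $w,w'\in\cH$ form the kernel of a symmetric operator $\Gamma_\cH$ on $\ell^2(\cH)\otimes L^2(\Omega)$. It annihilates functions that are constant on $\Omega$. On their orthogonal complement, the pairs $\{w,w^+\}$ contribute an operator of norm at most $2\rho$. By \eqref{J}, the aligned pairs contribute at least $2\rho$ times the identity if $C'$ is large. So $\Gamma_\cH$ is positive semidefinite.

Given $\Phi$ and distinct vertices $u_1,\dots,u_i\in\cH$, multiply $\Phi$ by $\sum\Gamma_{\mathcal M}$, summed over the matchings of the other vertices of $\cH$, and average over the labels of those other vertices. This defines $\Phi_i\in(\ell^2(\cH)\otimes L^2(\Omega))^{\otimes i}$, taken to be zero at repeated vertices. Sorting matchings of $V$ by their crossing pairs shows that the reflection form equals
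\[
\sum_i\frac1{i!}\langle\Phi_i,\Gamma_\cH^{\otimes i}\Phi_i\rangle\ge0.\qedhere
\]
\end{proof}

The difference $\nu-\mu$ need not be small in total variation. It is small as a multilinear form, and we need this for many groups at once.

\begin{lem}\label{second}
There is $C_4=C_4(V)\ge1$ with the following property. For $i$ in a finite set $S$, let $\mu_i,\nu_i$ be given by \eqref{wick} for the data $\Omega_i,K_i,\rho_i$. Let $\pi$ be a reflection positive law on $\Omega^V$. Let $F_w$ be real functions on $\prod_i\Omega_i\times\Omega$ with $\|F_w(a,\cdot)\|_\pi\le1$ for all $a$ and $w$. Then
\[
\Bigl|\int\prod_wF_w(x_w)\,d\Bigl(\bigotimes_{i\in S}(\nu_i-\mu_i)\otimes\pi\Bigr)\Bigr|\le\prod_{i\in S}C_4\rho_i^{2-5/t}.
\]
\end{lem}

\begin{proof}
Write $\rho(S')=\prod_{i\in S'}\rho_i$. From \eqref{wick},
\[
\nu_i-\mu_i=\bigl(K_i(x_{w_1}-x_{w_0})-1\bigr)\sum_{\mathcal M}\Gamma_{\mathcal M},
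\]
summed over the matchings which cover $w_0$ or $w_1$ but do not contain $\{w_0,w_1\}$. Factors $O(1)^{|S|}$ are harmless, so fix one such matching for each $i$. In it, $w_0$ is unmatched, or is matched to $w_{-1}$ or to an aligned vertex. The same holds for $w_1$, with $w_2$ in place of $w_{-1}$.

Say that $i$ \emph{spoils} the directions in which $w_0$ and $w_1$ differ from their aligned partners. Each $i$ spoils at most two directions. So there is a long direction $j$ for which the set $S'$ of indices not spoiling $j$ has $\rho(S')\le\rho(S)^{1-2/t}$. For $i\notin S'$, fix all labels and use the bound on total variation.

For $i\in S'$, the factor $\Gamma$ joining $w_0$ or $w_1$ to an aligned partner is $O(\rho_i)$ times a difference of two probability kernels. One copies the label to the partner, and the other gives the partner an independent label. Choose one of the two, and fix all labels that are now independent of the pair $w_0,w_1$. Let $S^-$ and $S^+$ be the sets of $i\in S'$ whose matchings contain $\{w_{-1},w_0\}$ and $\{w_1,w_2\}$ respectively. We have gained a factor $\rho_i$ for each $i\in S'\setminus(S^-\cup S^+)$.

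Let $x,y\in\prod_{i\in S'}\Omega_i$ be the labels at $w_0,w_1$. Integrate the function at $w_{-1}$ against $\prod_{i\in S^-}(K_i-1)/2$, and call the result $\Theta(x)$. It is a function on $\Omega$. For every Hilbertian seminorm $|\cdot|\le\|\cdot\|_\pi$,
\begin{equation}\label{theta}
\|\Theta(x)\|_\pi\le1,\qquad\E_x|\Theta(x)|^2\le\rho(S^-)^2.
\end{equation}
Treat $w_2$ in the same way. It remains to bound
\[
\E_{x,y}\prod_{i\in S'}\bigl(K_i(y_i-x_i)-1\bigr)\,\cZ_\pi(\cdots),
\]
where every entry of $\cZ_\pi$ has seminorm at most $1$. Divide $V$ into layers according to the coordinate $j$. Only layers $-2$ and $0$ depend on $x$, and only layers $2$ and $4$ depend on $y$. Reflection positivity between layers $1$ and $2$ expresses $\cZ_\pi$ as the inner product of a vector depending on $x$ and a vector depending on $y$. So the average is at most $\rho(S')(T^-T^+)^{1/2}$, where $T^-$ and $T^+$ are the averages of $\cZ_\pi$ for the two mirrored assignments.

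In $T^-$, the dependence on $x$ is confined to an arc of $8$ layers, and each end layer depends on $x$ only through a single entry $\Theta(x)$. Consider any average $T$ of this kind, with an arc of $r\le n$ layers. Apply Cauchy--Schwarz across the reflection that separates one end layer from the rest of the arc. Mirroring the half containing that layer gives $|\Theta(x)|^2$ for a fixed Hilbertian seminorm, which is at most $\|\cdot\|_\pi$ by Lemma~\ref{chess}. Mirroring the other half gives an average $T'$ of the same kind, with $2r-2$ layers. By \eqref{theta}, $T\le\rho(S^-)\sqrt{T'}$.

Since $n=2^{t+3}$, we can do this $t$ times and then bound the last average by $1$. Hence $\sqrt{T^-}\le\rho(S^-)^{1-2^{-t}}$, and similarly for $T^+$. Collecting the factors gives $O(1)^{|S|}\rho(S')^{2-2^{-t}}$. Finally, $(1-2/t)(2-2^{-t})\ge2-5/t$.
\end{proof}

\section{The Fourier lifts}\label{lifts}

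Apply Lemma~\ref{blocks} with $\epsilon_0=1/(40C_4)$, and put $W=\prod_{p\in\cB_0}p^{s_p}$. Put $\eta_0=1/(1000d)$, and choose $\delta\le1/(100d)$ so that
\[
(3e^{2B})^\delta\le1+\eta_0.
\]
Both $d$ and $\delta$ depend only on $\epsilon$.

A \emph{place} $i$ is either a block $\cB_j$ with $j\ge1$ or a prime outside $\cS$. Let $q_i$ be the product of its primes, and for a finite set $S$ of places let $q_S=\prod_{i\in S}q_i$. Given $\ell$, we attach laws $\mu_i,\nu_i$ on $(\Z/q_i\Z)^V$ to the density $\prod_{p\mid q_i}K_{\ell,p}$ as follows.
\begin{itemize}
\item For a block, use \eqref{wick} with $\rho_i=\max_{p\mid q_i}\rho_p$.
\item For a prime $p\le p_0$ outside $\cS$, apply Lemma~\ref{dense} on $V_1$ with $L=2m_p$, and give each vertex of $V$ the label of its projection to $V_1$. Reflection positivity persists, since in the long directions the reflection form is $\int\Phi^2\,d\mu_i$.
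\item For a prime $p>p_0$, apply Lemma~\ref{dense} on $V$ with $L=2k$.
\end{itemize}
The second case is what allows $C_1$ to be chosen before $t$. All three constructions commute with multiplication of the labels by a unit.

Let $\mu=\bigotimes\mu_i$ and $\nu=\bigotimes\nu_i$, and write $\|\cdot\|_\ell=\|\cdot\|_\mu$. We integrate only functions depending on finitely many coordinates of $\prod_{p\nmid W}\F_p$, so these products may be regarded as finite.

\begin{lem}\label{trunc}
For $\pi\in\{\mu,\nu\}$ we have $\cZ_\pi((F_w))\ll\prod_w\|F_w\|_{L^{2d}}$. If all frequencies of one of the $F_w$ have denominator greater than $Q'$, the bound improves by a factor $Q'^{-1/5}$.
\end{lem}

\begin{proof}
Fix the labels at the primes $p\le p_0$. This costs a bounded factor in total variation, in the norms and in the denominators. What remains is a probability measure with uniform marginals, and H\"older's inequality gives the first claim.

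Conditional expectation of a function of $x_w$, given the other labels, is a tensor product over primes. Each factor preserves constants and the property of having mean zero. Hence components with different denominators $q$ have orthogonal images. By Lemma~\ref{dense}(c), their norms shrink by $\prod_{p\mid q}O(p^{-1/4})\ll q^{-1/5}$. Cauchy--Schwarz and H\"older's inequality give the second claim.
\end{proof}

Let $f:\Z\to[0,1]$, let $E$ be a finite arithmetic progression, and let $\mathcal Q$ be a finite set of squarefree integers coprime to its common difference. Define the real function
\[
F_{E,\mathcal Q}(x)=\sum_{\substack{\xi\in\mathbb Q/\Z\\\den\xi\in\mathcal Q}}\E_{y\in E}f(y)e(\xi(x-y)).
\]
The following estimate of Ionescu--Wainger type \cite{IW} is proved in Appendix~\ref{app}.

\begin{lem}\label{moment}
If $\mathcal Q\subseteq[1,Q']$ and $Q'^3\le|E|$, then $\|F_{E,\mathcal Q}\|_{L^r}\ll_rQ'^{o(1)}$ for every even $r$.
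\end{lem}

The \emph{lift of level $Q'$} is obtained by taking for $\mathcal Q$ all squarefree integers up to $Q'$ that are coprime to $W$ and to the common difference. We write $F_E$ for the lift of level $Q$.

Let $q$ be squarefree and coprime to $W$ and to the common difference of $E$, and fix $x\equiv a\pmod q$. Put $E(q'')=\{y\in E:y\equiv a\bmod q''\}$. The Ramanujan sum modulo $q'$ is $\sum_{q''\mid q'}\text{\rm M\"ob}(q'/q'')\,q''\1_{q''\mid\cdot}$. So the restriction of the lift of level $Q'$ has, at a frequency $\xi$ with squarefree denominator coprime to $qW$ and to the common difference, the coefficient
\begin{equation}\label{restrict}
\sum_{\substack{q''\mid q'\mid q\\q'\den\xi\le Q'}}\text{\rm M\"ob}(q'/q'')\,\frac{q''}{|E|}\sum_{y\in E(q'')}f(y)e(-\xi y).
\end{equation}
When $q\den\xi\le Q'$, this collapses to $q|E|^{-1}\sum_{y\in E(q)}f(y)e(-\xi y)$.

\section{The increment}\label{incr}

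We now prove Proposition~\ref{increment}. Write a cell with parameters $(j,\ell)$ as $\cC=\{r+\lambda(\ell)y:y\in I\}$, where $I$ consists of the integers in an interval of length $M=X3^{-j}/\lambda(\ell)$. Put $f(y)=\1_A(r+\lambda(\ell)y)$, $F=F_I$, and
\[
N=N(\cC)=\|F\|_\ell.
\]
By translation invariance this does not depend on the choice of $r$. Lemma~\ref{chess} gives $N\ge\E F=|A\cap\cC|/|\cC|$, and Lemmas~\ref{trunc} and \ref{moment} give $N\le Q^{o(1)}$. This proves (1).

Suppose that $\cC$ satisfies the hypotheses of (2) but not its conclusion. A \emph{piece} is the intersection of one of the three thirds of $I$ with a class modulo $W$. The function $F$ is a convex combination of the lifts $F_E$ of the $3W$ pieces, with weights at least $1/(4W)$.

\medskip\noindent\emph{Step 1: restrictions are small.} We claim that for every piece $E$, finite set $S$ of places, and $a\bmod q_S$,
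\begin{equation}\label{spread}
\bigl\|F_E|_{x\equiv a\bmod q_S}\bigr\|_\ell\le(1+2\eta_0)\wt{q_S}^\delta N.
\end{equation}
By convexity the same then holds for $F$.

If $q_S>Q^{1/2}$, then \eqref{restrict} and Lemmas~\ref{trunc} and \ref{moment} bound the left side by $q_S^{o(1)}$. The right side is $\gg q_S^{4\delta/5}$, so the claim holds.

Let $q_S\le Q^{1/2}$. By \eqref{restrict}, the restriction agrees with $(1+O(Q^{-1}))F_{E(q_S)}$ at all frequencies with denominator at most $Q^{1/2}$. By the same two lemmas, the remaining parts of both functions have seminorm at most $Q^{-1/(10d)+o(1)}$, which is $o(N)$. So it is enough to prove that $\|F_{E(q_S)}\|_\ell\le(1+\eta_0)\wt{q_S}^\delta N$.

Put $\ell_1=q_S\prod_{p\in\cB_0}p^2$ and $\Delta=\lambda(\ell\ell_1)/\lambda(\ell)$. Then $\Delta$ is a multiple of $Wq_S$ with the same prime factors. Thus $F_{E(q_S)}$ is a convex combination of the $F_{E'}$, where $E'$ runs over the classes $a'\bmod\Delta$ in $E(q_S)$. Each $E'$ corresponds to a cell $\cC'$ with parameters $(j+1,\ell\ell_1)$, and
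\[
\cost(\cC')\le3e^{2B}\wt{q_S}\cost(\cC)\le Q.
\]
The function $x\mapsto F_{E'}(a'+\Delta x)$ is the lift attached to $\cC'$, averaged over the places in $S$. At the primes of all other places, $K_{\ell\ell_1,p}(x)=K_{\ell,p}(\Delta x)$. Hence $\|F_{E'}\|_\ell\le N(\cC')$ by Lemma~\ref{chess}. Since (2) fails, $N(\cC')\le(1+\eta_0)\wt{q_S}^\delta N$. This proves \eqref{spread}.

\medskip\noindent\emph{Step 2: choosing two pieces.} For $\pi\in\{\mu,\nu\}$, let $\cZ_\pi[G_0,G_1]$ be the value of $\cZ_\pi$ with $G_0/N$ at $w_0$, $G_1/N$ at $w_1$, and $F/N$ elsewhere. Take a half-space separating $w_0$ from $w_1$. Mirroring its two sides gives Hilbertian seminorms $|\cdot|_0$ and $|\cdot|_1$ with
\[
|\cZ_\mu[G_0,G_1]|\le|G_0|_0|G_1|_1,\qquad|G|_i\le\|G\|_\ell/N,\qquad|F|_i=1.
\]
By \eqref{spread} with $S=\emptyset$, the weighted mean of $|F_E-F|_i^2$ over the pieces is at most $(1+2\eta_0)^2-1\le5\eta_0$.

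Fix $b_0$ with $K_{\ell,p}(b_0)>0$ for all $p\in\cB_0$. Let $E_0$ be the class $a\bmod W$ in the first third of $I$, and let $E_1$ be the class $a+b_0$ in the last third. Averaging over $a$, we can arrange that $|F_{E_i}-F|_i^2\le40\eta_0\le1/25$ for $i=0,1$. Then
\[
\cZ_\mu[F_{E_0},F_{E_1}]\ge1-\tfrac25-\tfrac1{25}>\tfrac12.
\]

\medskip\noindent\emph{Step 3: passing from $\mu$ to $\nu$.} Expand $\nu=\sum_S\bigotimes_{i\in S}(\nu_i-\mu_i)\otimes\bigotimes_{i\notin S}\mu_i$. At the single primes in $S$, fix the labels and use Lemma~\ref{dense}(a). At the blocks in $S$, use Lemma~\ref{second}. We have $(1+2\eta_0)^d\le2$, and $\wt{q_i}^{\delta d}\le2$ for each block. So \eqref{spread} and Lemma~\ref{blocks} show that the terms with $S\ne\emptyset$ contribute at most
\[
2\exp\Bigl(2C_4\epsilon_0+\sum_{p>2^{100}}p^{-5/4+1/100}\Bigr)-2<\tfrac14.
\]
Consequently
\begin{equation}\label{lower}
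\int F_{E_0}(x_{w_0})F_{E_1}(x_{w_1})\prod_{w\ne w_0,w_1}F(x_w)\,d\nu\ge\tfrac14N^d\ge\tfrac14Q^{-1/1000}.
\end{equation}

\medskip\noindent\emph{Step 4: using deficiency.} Put $Q_1=Q^{25d}$. Replace $F_{E_0}$ and $F_{E_1}$ in \eqref{lower} by the lifts of level $Q_1^2$. By Lemmas~\ref{trunc} and \ref{moment}, this changes the integral by at most $Q^{-1/5+o(1)}$. Expand the other $d-2$ factors into characters. There are at most $Q^{2d}$ terms, with coefficients of modulus at most $1$.

Fix a term. Let $q=\prod p^{s_p}$, where $p$ runs over the primes up to $p_0$ and those dividing the denominators in this term. Then $q\ll Q^d$. Fix all labels modulo $q/W$, within the support of $\nu$; the total variation involved is $O(1)$. The characters become constants. The labels at $w_0$ and $w_1$ determine classes $E_0'\subseteq E_0$ and $E_1'\subseteq E_1$ modulo $q$. Their difference $b$ satisfies $K_{\ell,p}(b)>0$ for all $p\mid q$, by the choice of $b_0$, by \eqref{wick} and by Lemma~\ref{dense}(b).

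For $p\nmid q$, let $\widetilde K_p$ be the density of $x_{w_1}-x_{w_0}$ under $\nu_p$. By Lemma~\ref{dense}(b) and (c), it is of the kind considered in Section~\ref{major}. Define $Y$ by $3h_\ell(Y)=M$. Then $(X/Q)^{1/k}\ll Y\ll X^{1/k}$, so $R\le R_0$ by \eqref{range}. Also $qQ_1\le R$, and $E_1-E_0\subseteq[M/3,M]\subseteq J$.

Let $G_0,G_1$ be the restrictions of the two lifts. By translation invariance, the remaining integral is
\[
\sum_\xi\widehat G_0(-\xi)\widehat G_1(\xi)\,\mathfrak m(\xi).
\]
The large sieve gives $\|G_i\|_2\ll q^{1/2}$, so the terms with $\den\xi>Q_1$ contribute $\ll qQ_1^{-1/5}$. By \eqref{restrict}, the other terms sum to
\[
\frac{q^2}{W^2|E_0||E_1|}\sum_{y\in E_0'}\sum_{y'\in E_1'}f(y)f(y')\,\cK(y'-y).
\]
By Parseval's identity and Proposition~\ref{kernel}, replacing $\cK$ by $\cK'$ changes the double sum by $O(M^2Q_1^{-1/5})$. Every nonzero term then corresponds to two elements of $A$ differing by $h(p)$ for a prime $p>Y$. Since $A$ is deficient and $\ell\le Q^{\sigma^{1+\epsilon}}$, the new double sum is
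\[
\ll M\mathcal D\cdot\frac{\ell R^4M\log Y}Y\ll\frac{M^2}R.
\]
So each of the at most $Q^{2d}$ terms is $\ll q^2Q_1^{-1/5}\ll Q^{-3d}$. The left side of \eqref{lower} is therefore $\ll Q^{-1/6}$, which is a contradiction for large $Q$. This proves Proposition~\ref{increment}, and with it Theorem~\ref{main}.\qed

\appendix
\section{The moment calculation}\label{app}

\begin{proof}[Proof of Lemma \ref{moment}]
After an affine change of variable we may assume that $E$ is an interval. Let $f_q=F_{E,\{q\}}$, a function of $x\bmod q$. Fix a squarefree $a\le Q'$ and the value of $x\bmod a$. Expanding the Ramanujan sum modulo $a$, we get
\begin{equation}\label{ls}
\sum_{\substack{b\le Q'\text{ squarefree}\\(a,b)=1}}\E_{x\bmod b}|f_{ab}(x)|^2\le Q'^{o(1)}\sum_{a'\mid a}\ \sum_{\substack{\den\xi\le Q'\\(\den\xi,a)=1}}\Biggl|\frac{a'}{|E|}\sum_{\substack{y\in E\\y\equiv x\bmod a'}}f(y)e(-\xi y)\Biggr|^2\le Q'^{o(1)}.
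\end{equation}
The last step is the large sieve on a progression of length about $|E|/a'\ge Q'^2$.

Now expand $\E F_{E,\mathcal Q}^r=\sum\E f_{q_1}\cdots f_{q_r}$. A term vanishes if some prime divides exactly one $q_j$. For each $S\subseteq[r]$ with $|S|\ge2$, let $q_S$ be the product of the primes dividing precisely the $q_j$ with $j\in S$. Regard $u_S=(q_S,\ x\bmod q_S)$ as a variable in the disjoint union of the probability spaces $\Z/q\Z$. Then
\[
\E F_{E,\mathcal Q}^r\le\int\prod_{j=1}^r\Phi_j\bigl((u_S)_{S\ni j}\bigr)\prod_Sdu_S.
\]
Here $\Phi_j=|f_{q_j}|$ if the $q_S$ with $S\ni j$ are pairwise coprime with product $q_j\in\mathcal Q$, and $\Phi_j=0$ otherwise.

Call $u_S$ \emph{interior} for $j$ if $\min S<j<\max S$. By \eqref{ls} and the divisor bound, $\Phi_j$ has $L^2$ norm $Q'^{o(1)}$ in its other variables, uniformly in the interior ones. Let $\Psi_j$ be the integral of $\Phi_1\cdots\Phi_j$ over the variables with $\max S\le j$. It is a function of the variables with $\min S\le j<\max S$.

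Fix the interior variables for $j$, apply Cauchy--Schwarz in those with $\max S=j$, and then integrate over the rest. This gives $\|\Psi_j\|_2\le Q'^{o(1)}\|\Psi_{j-1}\|_2$. Since $\Psi_0=1$ and $\Psi_r$ is the integral above, the lemma follows.
\end{proof}

\end{document}
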